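# Hörmander's estimate and Ohsawa–Takegoshi extension along subgeodesic rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main extension theorems of He, Testorf and Wang. Both are deduced from one monotonicity theorem, which follows from the untwisted Hörmander–Demailly estimate on $X\times\mathbb D^*$ and a first order differential inequality. We do not use positivity of direct images, flat reduction, strong openness or any earlier $L^2$ extension theorem. The argument also extends their first theorem to arbitrary subgeodesic rays on pseudoconvex domains.

## 1. Introduction

Let $u$ be a convex function on $(0,\infty)$ with $\int_0^\infty e^{-u}=\infty$. Then $e^{-u}$ is increasing. This is obvious, but a less direct explanation will serve as our model. For convex $h$, the Brascamp–Lieb inequality [BrL76] reads
$$\inf_{c\in\mathbb R}\int_0^\infty|\chi-c|^2e^{-u-h}\le\int_0^\infty\frac{(\chi')^2}{h''}\,e^{-u-h}.$$
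Let $\chi$ approximate the unit step at $T$, and let $h$ approximate $\delta\max\{T-t,0\}$. The divergence of $\int e^{-u}$ forces $c=1$, and we get
$$\int_0^Te^{-u(t)}\,\delta e^{-\delta(T-t)}\,dt\le e^{-u(T)}\qquad(T,\delta>0).$$
Thus $e^{-u}$ dominates every exponential average of its own past, which forces it to increase. We shall run this argument with holomorphic sections in place of the constants $c$, and with Hörmander's estimate in place of the Brascamp–Lieb inequality.

### 1.1. Monotonicity along a subgeodesic ray

Let $L$ be a holomorphic line bundle over an $n$-dimensional complex manifold $X$. A *subgeodesic ray* is a family $\phi_t$, $t>0$, of weights on $L$ such that $\phi_{\operatorname{Re}\tau}(z)$ is psh on $X\times\{\operatorname{Re}\tau>0\}$. In particular, $\phi_t(z)$ is convex in $t$. If the ray is increasing in $t$, we put $\phi_0:=\lim_{t\to0}\phi_t$. Write
$$\|F\|_t^2:=\int_X|F|^2e^{-\phi_t},\qquad S_\alpha(X):=\Big\{F\in H^0(X,K_X+L):\int_0^\infty\|F\|_t^2\,e^{\alpha t}dt<\infty\Big\}.$$

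**Monotonicity Theorem.** *Let $X$ be weakly pseudoconvex Kähler, let $\phi_t$ be an increasing subgeodesic ray, and let $\alpha\ge0$. If $F\in H^0(X,K_X+L)$ and $\|F\|_0<\infty$, then*
$$q(t):=e^{\alpha t}\inf\{\|G\|_t^2:\ G\in F+S_\alpha(X)\}$$
*is increasing on $(0,\infty)$.*

### 1.2. Extension along a subgeodesic ray

Let $\phi$ be a psh weight on $L$. As in [HTW], $\mathrm{SR}_\phi$ denotes the set of subgeodesic rays with $\phi\le\phi_t\le\phi+Ct$ for some $C$. The least such $C$ is the *critical value* $\lambda$ of the ray. Its *test curve* is
$$\psi_\alpha:=\inf_{t>0}\{\phi_t-\alpha t\}.$$

**First Main Theorem** ([HTW]). *Let $X$ be compact Kähler, $\phi_t\in\mathrm{SR}_\phi$ and $0<\alpha<\lambda$. Then the map*
$$\iota:H^0(X,\mathcal O(K_X+L)\otimes\mathcal I(\phi))\to H^0(X,\mathcal O(K_X+L)\otimes\mathcal I(\phi)/\mathcal I(\psi_\alpha))$$
*is onto. For $f$ in the target, the number*
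$$\|f\|^2:=\liminf_{t\to\infty}e^{\alpha t}\|F\|_t^2$$
*is the same for all $F\in\iota^{-1}(f)$, and some $F_X\in\iota^{-1}(f)$ satisfies $\int_X|F_X|^2e^{-\phi}\le\|f\|^2$.*

**Remark.** The sharp Bergman kernel bound for compact Riemann surfaces [HTW, Theorem A] is deduced there from this theorem by Hessian comparison. We leave that deduction unchanged.

### 1.3. Extension from the normal bundle

Let $Y\subset X$ be a closed submanifold of codimension $k$. Use *adapted* coordinates $z=(z',y)$, in which $Y=\{z'=0\}$. The deformation to the normal bundle $X_{\mathbb C}$ is obtained by gluing charts $(\xi,y,s)$ to $X\times\mathbb C^*$ via $z=(s\xi,y)$. Its fibres over $s=1$ and $s=0$ are $X_1=X$ and $X_0=NY$. The circle acts by rotating $s$ and fixing $z$.

Let $L_{\mathbb C}$ be the pull-back of $L$. A section $F_Y=f(y)\,dz\otimes e$ of $(K_X+L)|_Y$ determines the form $F_{Y,0}:=f(y)\,d\xi\wedge dy\otimes e$ on $X_0$.

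**Second Main Theorem** ([HTW]). *Suppose that $X\setminus Z$ is Stein for some divisor $Z$ that contains no component of $Y$. Let $\phi_{\mathbb C}$ be an $S^1$-invariant psh weight on $L_{\mathbb C}$. If $F_Y\in H^0(Y,(K_X+L)|_Y)$ and*
$$\|F_Y\|^2:=\int_{X_0}|F_{Y,0}|^2e^{-\phi_{\mathbb C}}<\infty,$$
*then $F_Y$ has an extension $F_X\in H^0(X,K_X+L)$ with $\int_{X_1}|F_X|^2e^{-\phi_{\mathbb C}}\le\|F_Y\|^2$.*

### 1.4. Earlier work

Sharp extension theorems were first proved by Błocki [Blo13] and Guan–Zhou [GZ15a], using auxiliary weights determined by differential equations. Berndtsson and Lempert [BL16] then derived them from monotonicity.

The Monotonicity Theorem is known in two cases. For rays in $\mathrm{SR}_\phi$ on compact manifolds it is due to Berndtsson [Bern20]. For the rays $\phi+\lambda\max\{G+t,0\}$ it is due to Nguyen–Wang [NW24], also on non-compact manifolds. Both proofs use positivity of direct images [Bern09], followed by a separate argument that identifies $S_\alpha$.

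The proof of the First Main Theorem in [HTW] combines that positivity theorem with Berndtsson's flat reduction, the strong openness theorem [GZ15b], and the extension theorem of [CDM17, ZZ19]. Here one application of Hörmander's estimate (the Key Lemma) replaces all four. The proof of the Second Main Theorem in [HTW] is already brief, given the Berndtsson–Păun theorem [BP08]. Our gain for that theorem is to remove this input.

Several of our ideas have precedents:

- Guan [Guan19] derived differential inequalities for minimal integrals from a twisted $L^2$ estimate.
- Concentrating an auxiliary weight to extract information from Hörmander's estimate appears in [DNWZ23].
- Obtaining surjectivity from an approximate solution and the Hausdorff property of $H^1$ is the method of [CDM17].
- Lemma 2.2(a) is the pointwise inequality that [HTW] adapts from Darvas–Xia and Darvas–Zhang. Lemma 2.2(c) uses closedness of ideals as in [Guan19, NW24].

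What appears to be new is the use of the corner weight $\delta\max\{T-t,0\}$ in an extra variable, together with the differential inequality of §2.3. The cut-off then depends only on $t$, so no twist is needed and only one singular weight has to be regularized.

**List of notations.**

1. $\mathbb D^*$: the punctured unit disc. "Increasing" means non-decreasing, and $X$ is connected in the two main theorems.
2. $|F|^2:=i^{m^2}F\wedge\bar F$ for an $(m,0)$-form on an $m$-dimensional manifold.
3. $|v|^2_\gamma:=\sum_j\gamma_j^{-1}|v_j|^2\,|dz|^2$ for $v=\sum v_j\,d\bar z_j\wedge dz$, at a point where $\gamma=i\sum\gamma_j\,dz_j\wedge d\bar z_j>0$. This measure decreases when $\gamma$ increases.
4. $\mathcal I(\psi)$: the sheaf of holomorphic germs $g$ with $|g|^2e^{-\psi}$ locally integrable.

## 2. The Hörmander method on $X\times\mathbb D^*$

### 2.1. The $L^2$ estimate with a remainder

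We use the following standard form of the Hörmander–Demailly estimate. The appendix derives it from Demailly's published statements.

**Theorem 2.1.** *Let $(M,\omega_M)$ be a weakly pseudoconvex Kähler manifold of dimension $m$. Let $\Phi$ be a weight on a line bundle with $i\partial\bar\partial\Phi\ge\Theta$, where $\Theta\ge0$ is a smooth $(1,1)$-form. Let $v$ be a smooth $\bar\partial$-closed $(m,1)$-form with values in the bundle, and suppose that*
$$\int_M|v|^2_{\Theta+\varepsilon\omega_M}e^{-\Phi}\le A<\infty$$
*for some $\varepsilon>0$. Then $v=\bar\partial u+w$, where*
$$\int_M|u|^2e^{-\Phi}+\frac1\varepsilon\int_M|w|^2_{\omega_M}e^{-\Phi}\le A.$$
*If one $A$ works for all $\varepsilon>0$, we may take $w=0$.*

### 2.2. The Key Lemma

Let $(X,\omega)$, $\phi_t$ and $\alpha$ be as in the Monotonicity Theorem. Write $\zeta=e^{-\tau}\in\mathbb D^*$ and $t=\operatorname{Re}\tau$, and put
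$$M:=X\times\mathbb D^*,\qquad\omega_M:=\omega+i\,d\zeta\wedge d\bar\zeta.$$
"Invariant" will mean invariant under rotation of $\zeta$. For an $L$-valued $(n,1)$-form on $X$, the norm $\|\cdot\|_t$ is taken with respect to $\omega$.

Fix $T,r,\delta>0$ and a smooth increasing function $\chi(t)$ that equals $0$ for $t\le T$ and $1$ for $t\ge T+r$. Put
$$h(t):=\delta\int_t^\infty(1-\chi),\qquad\Phi:=\phi_t-\alpha t+h(t).$$
Then
$$h''=\delta\chi',\qquad0\le h\le\delta\max\{T+r-t,0\}.\tag{2.1}$$

**Key Lemma.** *Let $F$ be a smooth $L$-valued $(n,0)$-form on $X$ and let $\varepsilon>0$. Suppose that the right side of (2.2) is finite. Then there are invariant forms $U(z,t)$ and $w$ on $M$ with $\bar\partial\big((\chi F-U)\wedge d\tau\big)=w$ and*
$$\int_0^\infty\|U\|_t^2\,e^{\alpha t-h}dt+\frac1{4\pi\varepsilon}\int_M|w|_{\omega_M}^2e^{-\Phi}\le\frac{e^{\alpha(T+r)}}\delta\|F\|_T^2+\frac1\varepsilon\int_T^\infty\|\bar\partial F\|_t^2\,e^{\alpha t}dt.\tag{2.2}$$
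*If $F$ is holomorphic, we may take $w=0$.*

*Proof.* Apply Theorem 2.1 to
$$v:=\bar\partial(\chi F\wedge d\tau)=\big(\tfrac12\chi'\,d\bar\tau\wedge F+\chi\,\bar\partial F\big)\wedge d\tau,\qquad\Theta:=i\partial\bar\partial h=\tfrac\delta4\chi'\,i\,d\tau\wedge d\bar\tau.$$
The metric $\Theta+\varepsilon\omega_M$ is a product metric, so
$$|v|^2_{\Theta+\varepsilon\omega_M}\le\Big(\frac{\chi'}\delta|F|^2+\frac{\chi^2}\varepsilon|\bar\partial F|^2_\omega\Big)\wedge i\,d\tau\wedge d\bar\tau.$$
Multiply by $e^{-\Phi}$ and integrate. The angular integration contributes a factor $4\pi$. Since $h\ge0$, $\int\chi'=1$ and $\|F\|_t$ decreases in $t$, the result is at most $4\pi$ times the right side of (2.2).

All the data are invariant, so averaging the solution $(u,w)$ over rotations preserves the equation and the bound. Write $u=U\wedge d\tau$. If $\bar\partial F=0$, the bound does not depend on $\varepsilon$, and we may take $w=0$. ∎

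### 2.3. Proof of the Monotonicity Theorem

The function $e^{-\alpha t}q(t)$ is decreasing and bounded by $\|F\|_0^2$. Hence $q$ is measurable and bounded on bounded intervals. Put
$$Q(T):=\int_0^Tq(t)\,\delta e^{-\delta(T-t)}\,dt.$$

*Step 1: $Q\le q$.* Take any $F'\in F+S_\alpha(X)$. Then $\|F'\|_t^2$ is decreasing and integrable on bounded intervals. Apply the Key Lemma to $F'$, with $w=0$.

The form $G:=\chi F'-U$ is holomorphic on $M$ and invariant, so it does not depend on $\tau$. Since $h$ is bounded and
$$F'-G=(1-\chi)F'+U,$$
the estimate (2.2) shows that $G\in F+S_\alpha(X)$.

For $t<T$ we have $U=-G$, and hence $e^{\alpha t}\|U\|_t^2\ge q(t)$. Thus (2.1) and (2.2) give
$$e^{-\delta r}Q(T)\le e^{\alpha(T+r)}\|F'\|_T^2.$$
Let $r\to0$ and take the infimum over $F'$ to obtain $Q(T)\le q(T)$.

*Step 2.* The function $Q$ is locally absolutely continuous, and by Step 1
$$Q'=\delta(q-Q)\ge0\quad\text{a.e.}$$
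So $Q$ is increasing. Also $q(t-x)\ge e^{-\alpha x}q(t)$ for $0<x<t$. Therefore, for $0<t<T$,
$$q(T)\ge Q(T)\ge Q(t)\ge q(t)\int_0^t\delta e^{-(\delta+\alpha)x}\,dx.$$
The last integral tends to $1$ as $\delta\to\infty$. ∎

### 2.4. The multiplier ideal of the test curve

Now let $\phi_t\in\mathrm{SR}_\phi$ and $0<\alpha<\lambda$. Convexity in $t$ gives $\phi_0=\phi$ and
$$\phi_t\le\phi_{t+x}\le\phi_t+\lambda x\qquad(t,x\ge0).\tag{2.3}$$
If $\beta<\lambda$, then $\phi_t(z)-\beta t$ is eventually increasing for some $z$ with $\phi(z)>-\infty$, so $\psi_\beta\not\equiv-\infty$. By Kiselman's minimum principle [Ki78], $\psi_\beta$ is then psh, and in particular finite almost everywhere.

We shall use Cartan's closedness theorem [GR65, Chapter II, Section D]: *if holomorphic functions $g_j$ converge to $g$ uniformly near $x$, and their germs lie in an ideal of $\mathcal O_x$, then the germ of $g$ lies in that ideal.*

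**Lemma 2.2.** *Let $B\subset X$ be open and let $g\in H^0(B,K_X+L)$.*

(a) *We have $e^{-\psi_\alpha}\le\lambda\int_0^\infty e^{\alpha t-\phi_t}dt$. In particular, elements of $S_\alpha(B)$ have coefficients in $\mathcal I(\psi_\alpha)$.*

(b) *If $\int_B|g|^2e^{-\psi_\alpha}<\infty$, then $e^{\alpha t}\int_B|g|^2e^{-\phi_t}\to0$ as $t\to\infty$.*

(c) *If the germ of $g$ at $x$ has coefficient in $\mathcal I(\psi_\alpha)_x$, then $g\in S_\alpha(B')$ for some neighbourhood $B'$ of $x$.*

*Proof.* (a) By (2.3), for every $t_0>0$,
$$\int_{t_0}^\infty e^{\alpha t-\phi_t}dt\ge\lambda^{-1}e^{\alpha t_0-\phi_{t_0}}.$$
Take the supremum over $t_0$.

(b) Fix $\beta\in(\alpha,\lambda)$. Then
$$e^{\alpha t-\phi_t}\le\min\{e^{-\psi_\alpha},\ e^{-(\beta-\alpha)t-\psi_\beta}\},$$
and dominated convergence applies.

(c) Shrink $B$ to a ball on which $\int_B|g|^2e^{-\psi_\alpha}<\infty$. Since $\psi_\alpha\le\phi$, the Monotonicity Theorem applies to $g$ on $B$. Together with (b), it gives $q(1)=0$. Hence $g$ is a locally uniform limit of elements of $S_\alpha(B)$. The germs at $x$ that lie in some $S_\alpha(B')$ form an ideal, so Cartan's theorem gives the claim. ∎

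### 2.5. Proof of the First Main Theorem

Two lifts of $f$ differ by a section with coefficients in $\mathcal I(\psi_\alpha)$. By Lemma 2.2(b) and the triangle inequality, they give the same value of $\|f\|$.

*Step 1: the estimate.* Let $F$ be holomorphic and put $A:=\liminf_{T\to\infty}e^{\alpha T}\|F\|_T^2$. If $A=\infty$, take $F_X=F$. Otherwise $\|F\|_0<\infty$ by (2.3), and (2.3) and the Monotonicity Theorem give
$$\inf_{G\in F+S_\alpha(X)}\|G\|_0^2\le e^{\lambda t}q(t)\le e^{\lambda t}A\qquad(t>0).$$
Let $t\to0$. A minimizing sequence has a subsequence that converges locally uniformly to some $F_X$. Fatou's lemma gives $\|F_X\|_0^2\le A$. By Lemma 2.2(a) and Cartan's theorem, $F_X-F$ has coefficients in $\mathcal I(\psi_\alpha)$.

*Step 2: surjectivity.* Put $\mathcal F:=\mathcal O(K_X+L)\otimes\mathcal I(\psi_\alpha)$. Cover $X$ by finitely many coordinate balls $B_j$, each relatively compact in a chart on which $L$ is trivial and $f$ has a lift $f_j$. It suffices to show that the $\mathcal F$-valued cocycle $(f_i-f_j)$ is a coboundary.

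Take a partition of unity $\kappa_i$ subordinate to the $B_i$, and put $F:=\sum\kappa_if_i$. Then $\|F\|_0<\infty$, and on $B_j$
$$F-f_j=\sum_i\kappa_i(f_i-f_j),\qquad\bar\partial F=\sum_i\bar\partial\kappa_i\wedge(f_i-f_j).$$
Lemma 2.2(c) and compactness give
$$\int_0^\infty\!\!\int_{B_j}|F-f_j|^2e^{\alpha t-\phi_t}\,dt<\infty,\qquad\int_0^\infty\|\bar\partial F\|_t^2\,e^{\alpha t}dt<\infty.\tag{2.4}$$

Apply the Key Lemma with $r=1$ and $\delta=1/(T+1)$, so that $0\le h\le1$. Choose $\varepsilon$ so small that $\varepsilon\delta^{-1}e^{\alpha(T+1)}\|F\|_T^2\le1/T$. Multiplying (2.2) by $\varepsilon$ and using (2.4), we get
$$\int_M|w|_{\omega_M}^2e^{\alpha t-\phi_t}\to0\qquad(T\to\infty).$$

The form $w$ is $\bar\partial$-closed. The domain $B_j\times\mathbb D^*$ is bounded and pseudoconvex, and $\omega_M$ is comparable to the Euclidean metric on it. Hence Hörmander's theorem [Hor90, Theorem 4.4.2] solves $\bar\partial(V_j\wedge d\tau)=w$ there, with
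$$\int_0^\infty\!\!\int_{B_j}|V_j|^2e^{\alpha t-\phi_t}\,dt\le C\int_M|w|_{\omega_M}^2e^{\alpha t-\phi_t}\to0,\tag{2.5}$$
where $C$ does not depend on $T$. After averaging, $V_j$ is invariant.

Now $g_j:=\chi F-U-V_j$ is holomorphic and invariant, so it is a holomorphic section over $B_j$. By (2.2), (2.4) and (2.5),
$$a_j:=f_j-g_j=(f_j-F)+(1-\chi)F+U+V_j$$
lies in $S_\alpha(B_j)\subset\mathcal F(B_j)$. By (2.5) and Lemma 2.2(a), $g_i-g_j=V_j-V_i$ tends to $0$ locally uniformly as $T\to\infty$. Thus $(f_i-f_j)$ is a limit of the coboundaries $(a_i-a_j)$.

The sheaf $\mathcal F$ is coherent [Nad90], so $H^1(X,\mathcal F)$ is finite dimensional by the Cartan–Serre theorem. The coboundaries therefore have finite codimension in the Fréchet space of cocycles. Being the image of a continuous map of Fréchet spaces, they form a closed subspace.

Hence $f_i-f_j=b_i-b_j$ with $b_j\in\mathcal F(B_j)$, and the sections $f_j-b_j$ glue to a lift of $f$. ∎

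## 3. Applications and generalizations

### 3.1. The non-compact case

Step 1 of §2.5 did not use compactness, so it proves the following.

**Theorem 3.1.** *Let $X$ be a connected weakly pseudoconvex Kähler manifold, $\phi_t\in\mathrm{SR}_\phi$ and $0<\alpha<\lambda$. For each $F\in H^0(X,K_X+L)$ there is a holomorphic $F_X$ such that $F_X-F$ has coefficients in $\mathcal I(\psi_\alpha)$ and*
$$\int_X|F_X|^2e^{-\phi}\le\liminf_{t\to\infty}e^{\alpha t}\|F\|_t^2.$$

**Remark.** On a Stein manifold, $\iota$ is onto by Cartan's Theorem B. In [HTW, §4.3] the non-compact estimate is proved for quasi-linear test curves, and the general case on pseudoconvex domains is left open. Theorem 3.1 settles that case.

### 3.2. Proof of the Second Main Theorem

Square integrable holomorphic forms extend across $Z$, and $Y\setminus Z$ is dense in $Y$. We may therefore assume that $X$ is Stein. Extend $F_Y$ to some $F\in H^0(X,K_X+L)$ by Theorem B, and fix a smooth psh weight $\rho$ on $L$.

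Exhaust $X$ by Stein open sets $\Omega_j\Subset X$. Fix $j$ and write $\Omega=\Omega_j$. By Theorem A of Cartan, there is a tuple $g$ of global holomorphic functions that vanish on $Y$ and generate its ideal near $\overline\Omega$. Scale $g$ so that $|g|\le1$ on $\Omega$. The tuple $g/s$ is holomorphic on $X_{\mathbb C}$, so
$$\tilde\phi:=\max\{\phi_{\mathbb C},\ \rho+|g/s|^2-j\}$$
is a locally bounded, $S^1$-invariant psh weight. For $t\in\mathbb R$ and $G$ holomorphic on $\Omega$, put
$$\tilde\phi_t(z):=\tilde\phi(z,s=e^{-t/2}),\qquad N_t(G):=e^{kt}\int_\Omega|G|^2e^{-\tilde\phi_t}.$$

*Step 1: monotonicity.* The function $\tilde\phi_t-\rho$ is convex in $t$ and bounded on $\Omega\times[-2,-1]$. Hence, for some $C\ge0$, $\tilde\phi_t+Ct$ is increasing on $\Omega$ for $t\ge-1$. Apply the Monotonicity Theorem on $\Omega$ to the ray $\tilde\phi_{t-1}+Ct$, with $\alpha=k+C$. It gives
$$\inf_{G\in F+S}N_0(G)\le\liminf_{t\to\infty}N_t(F),\qquad S:=\Big\{G:\int_{-1}^\infty N_t(G)\,dt<\infty\Big\}.\tag{3.1}$$

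In an adapted chart, for any $s$ with $|s|^2=e^{-t}$, the substitution $z=(s\xi,y)$ turns the integrand of $N_t(G)$ into
$$|G(s\xi,y)|^2e^{-\tilde\phi(\xi,y,s)}\,|d\xi\wedge dy|^2,\tag{3.2}$$
where $G(\cdot)$ denotes the coefficient of $G$. Since $\tilde\phi$ is locally bounded, $\liminf_{t\to\infty}N_t(G)>0$ unless $G$ vanishes on $Y\cap\Omega$. So every element of $F+S$ extends $F_Y|_{Y\cap\Omega}$.

*Step 2: the limit in (3.1) is at most $\|F_Y\|^2$.* Choose smooth functions $\kappa_0,\dots,\kappa_p\ge0$, compactly supported in the set where $g$ generates the ideal of $Y$. We require that $\sum\kappa_l\le1$, with equality on $\overline\Omega$. We also require that $\kappa_0$ is supported away from $Y$, and that each other $\kappa_l$ is supported in an adapted chart.

On the support of $\kappa_0$ we have $|g|^2\ge c>0$. Its contribution to $N_t(F)$ is thus $O(e^{kt-ce^t})$, which tends to $0$.

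For $l\ge1$, we have $|g/s|^2\ge c|\xi|^2$ on the support of $\kappa_l$. By (3.2), the contribution of $\kappa_l$ is at most
$$\int\kappa_l(s\xi,y)\,|F(s\xi,y)|^2e^{-\tilde\phi(\xi,y,s)}\,|d\xi\wedge dy|^2,\tag{3.3}$$
and the integrand is $O(e^{-c|\xi|^2})$ uniformly in $s$. The integral depends only on $|s|$, so we may average it over $\arg s$.

For fixed $(\xi,y)$, the function $u(s):=\tilde\phi(\xi,y,s)$ is subharmonic and bounded near $0$. The submean inequality and upper semicontinuity give
$$\int_0^{2\pi}|u(re^{i\theta})-u(0)|\,d\theta\le2\int_0^{2\pi}\big(u(re^{i\theta})-u(0)\big)_+\,d\theta\to0\qquad(r\to0).$$
By dominated convergence, (3.3) tends to $\int_{X_0}\kappa_l(0,y)|F_{Y,0}|^2e^{-\tilde\phi}$. Summing over $l$ and using $\tilde\phi\ge\phi_{\mathbb C}$ proves the claim.

*Step 3.* We now have holomorphic extensions $G_j$ of $F_Y$ on $\Omega_j$ with
$$\int_{\Omega_j}|G_j|^2e^{-\max\{\phi_{\mathbb C}|_{X_1},\ \rho+1-j\}}\le\|F_Y\|^2+\frac1j.$$
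A subsequence converges locally uniformly to an extension $F_X$, and Fatou's lemma gives the estimate. ∎

## 4. Appendix: singular weights in the $L^2$ estimate

Theorem 2.1 follows from three results of Demailly. They are also collected in [ZZ19, §3].

**(D1)** Suppose that $M$ carries some complete Kähler metric, that $\Phi$ is smooth, and that $\gamma:=i\partial\bar\partial\Phi+\varepsilon\omega_M>0$. Let $v$ be a $\bar\partial$-closed $L^2$ form of bidegree $(m,1)$ for which the right side below is finite. Then $v=\bar\partial u+w$ with
$$\int|u|^2e^{-\Phi}+\frac1\varepsilon\int|w|_{\omega_M}^2e^{-\Phi}\le\int|v|^2_\gamma e^{-\Phi}.$$
This is the untwisted case of [Dem16, Proposition 3.12], obtained by taking the auxiliary functions there constant ($\eta=1$ and $\lambda\to0$).

**(D2)** Suppose that $i\partial\bar\partial\Phi\ge\Theta$ and $M'\Subset M$. Then on $M'$ there are quasi-psh weights $\Phi_j\downarrow\Phi$, smooth outside proper analytic subsets $Z_j$ of $M$, such that $i\partial\bar\partial\Phi_j\ge\Theta-\eta_j\omega_M$ with $\eta_j\to0$. This is [Dem94, Theorem 6.1], in the relatively compact form recorded in [ZZ19, §3].

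**(D3)** If $M'\Subset M$ carries a complete Kähler metric, then so does $M'\setminus Z_j$. A $\bar\partial$-equation between $L^2_{\rm loc}$ forms that holds outside $Z_j$ holds across it. See [Dem82, Theorem 1.5 and Lemma 6.9].

*Proof of Theorem 2.1.* Let $M'$ be a sublevel set of a smooth psh exhaustion function. It carries a complete Kähler metric. Apply (D1) on $M'\setminus Z_j$ to the weight $\Phi_j$, with $\varepsilon+\eta_j$ in place of $\varepsilon$.

Then $\gamma\ge\Theta+\varepsilon\omega_M$ and $\Phi_j\ge\Phi$, so the right side of (D1) is at most $A$. By (D3), the resulting equation $v=\bar\partial u_j+w_j$ holds on all of $M'$.

For each $l$, the pairs $(u_j,w_j)$ with $j\ge l$ are bounded in $L^2(e^{-\Phi_l})$. A diagonal weak limit, followed by monotone convergence in $l$, gives the estimate on $M'$. A second weak limit, as $M'$ exhausts $M$, gives it on $M$.

If $A$ does not depend on $\varepsilon$, then $w\to0$ as $\varepsilon\to0$, and a weak limit of $u$ solves $\bar\partial u=v$. ∎
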